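\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Optimal derivative bounds in the smooth Hobby-Rice theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarev and Lieb proved that any $n$ integrable functions are annihilated by a smooth multiplier $e^{ig}$ with $g$ real. We determine how large the derivative of $g$ has to be. On an interval, total variation $\pi n+\epsilon$ suffices. This halves the previous bound and is sharp. On $\R^N$ one can achieve $\int|\nabla g|^N\le C_Nn$, which is the optimal order in $n$. Consequently, for $N\ge3$, any $n$ functions in $H^1(\R^N)$ can be orthogonalized by smooth phases that increase each kinetic energy by a factor of at most $C_Nn^{2/N}$. We also compute a coindex left open by Frick and Superdock.
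\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the phase in the smooth Hobby-Rice theorem. Hobby and Rice \cite{HR} (see also Pinkus \cite{P}) showed that $n$ real functions in $L^1([0,1])$ are annihilated by a multiplier with values $\pm1$ and at most $n$ jumps. Lazarev and Lieb \cite{LL} showed that, for real or complex $f_1,\dots,f_n\in L^1([0,1])$, some real $g\in C_c^\infty(0,1)$ satisfies
\begin{equation}\label{eq:ann}
\int f_j(x)e^{ig(x)}dx=0\qquad\text{for }1\le j\le n.
\end{equation}
They also obtained a version on $\R^N$, with $g$ depending on $x_1$ only, and used it to orthogonalize functions by phases. They left open the problem of bounding the derivative of $g$ and the $H^1$ norm of $f_je^{ig}$.

Rutherfoord \cite{R} found a solution $g\in C^\infty([0,1])$ with $\int|g'|\le5\pi n$. He also showed that on an interval there is no $W^{1,p}$ bound for $p>1$, and no $H^1$ bound for $f_je^{ig}$. Frick and Superdock \cite{FS} lowered $5\pi n$ to $2\pi n$, the best bound known to us. Neither of these two results gives compact support.

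Our first theorem gives the sharp constants, with and without compact support. Put
\[
\kappa_n=\begin{cases}\pi(n+1)&\text{if $n$ is odd},\\ \pi n(n+2)/(n+1)&\text{if $n$ is even}.\end{cases}
\]

\begin{theorem}\label{thm:1}
Let $f_1,\dots,f_n\in L^1([0,1])$ be complex-valued, and let $\epsilon>0$. Then \eqref{eq:ann} has a real solution of each of the following kinds:
\begin{enumerate}
\item[(a)] $g\in C^\infty([0,1])$ with $\int|g'|\le\pi n+\epsilon$;
\item[(b)] $g\in C_c^\infty(0,1)$ with $\int|g'|\le\kappa_n+\epsilon$;
\item[(c)] if the $f_j$ are real, $g\in C_c^\infty(0,1)$ with $\int|g'|\le2\pi\lceil n/2\rceil+\epsilon$.
\end{enumerate}
For every $n\ge1$, each of the three statements is false with $\epsilon=0$. In (a) this is so even for real $f_j$.
\end{theorem}

Our second theorem is the counterpart on $\R^N$, where $g$ must be allowed to depend on all the variables. Throughout, $C$ and $C_N$ denote positive constants that depend only on $N$.

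\begin{theorem}\label{thm:2}
Let $N\ge2$ and let $f_1,\dots,f_n\in L^1(\R^N)$ be complex-valued. Then \eqref{eq:ann} has a real solution $g\in C_c^\infty(\R^N)$ with
\begin{equation}\label{eq:main}
\int_{\R^N}|\nabla g|^Ndx\le C_N\,n.
\end{equation}
\end{theorem}

Neither the exponent $N$ nor the factor $n$ can be changed. Fix a nonnegative smooth bump supported in the unit ball, and let $f$ be a rescaled copy of it on a ball $B$ of radius $r$. If $\int fe^{ig}=0$, then Poincar\'e's inequality for $e^{ig}$ gives
\begin{equation}\label{eq:poinc}
\int_B|\nabla g|^p\ge c_{N,p}\,r^{N-p},\qquad 1\le p<\infty.
\end{equation}
Varying $r$ rules out a bound depending only on $n$ when $p\ne N$. Taking $n$ disjoint balls shows that the order $n$ in \eqref{eq:main} is needed.

Theorem \ref{thm:2} settles the $H^1$ question of \cite{LL} for a multiplier on $\R^N$.

\begin{corollary}\label{cor:1}
If $N\ge3$, the function $g$ of Theorem \ref{thm:2} satisfies
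\begin{equation}\label{eq:H1}
\|\nabla(ue^{ig})\|_2\le C_N\,n^{1/N}\|\nabla u\|_2\qquad\text{for all }u\in H^1(\R^N).
\end{equation}
In particular this holds for $u=f_j$ if $f_j\in H^1$, and even then the power $n^{1/N}$ is optimal. If $N\le2$, the $H^1$ norms of the $f_je^{ig}$ cannot be bounded in terms of those of the $f_j$, already for $n=2$.
\end{corollary}

\begin{proof}
The H\"older and Sobolev inequalities give
\[
\|u\nabla g\|_2\le\|u\|_{2N/(N-2)}\|\nabla g\|_N\le Cn^{1/N}\|\nabla u\|_2,
\]
and \eqref{eq:H1} follows.

For the other claims take $0\le f_1\in C_c^\infty$, and let $f_2,\dots,f_n$ be bumps as above on disjoint balls of radius $r$, normalized in $H^1$. If $f_1\ge\lambda$ on these balls, then by \eqref{eq:poinc} every smooth solution of \eqref{eq:ann} obeys
\[
\|\nabla(f_1e^{ig})\|_2^2\ge\|f_1\nabla g\|_2^2\ge c_{N,2}\,\lambda^2(n-1)r^{N-2}.
\]
For $N\ge3$, fix $f_1$ and take $r$ of order $n^{-1/N}$. For $N=1$, let $r\to0$; this is Rutherfoord's observation. For $N=2$, we can make $\lambda$ arbitrarily large with $\|f_1\|_{H^1}=1$, because $H^1(\R^2)$ does not embed in $L^\infty$.
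\end{proof}

\begin{corollary}\label{cor:2}
Let $N\ge3$ and $f_1,\dots,f_n\in H^1(\R^N)$. There are real $g_j\in C_c^\infty(\R^N)$ such that the functions $\phi_j=f_je^{ig_j}$ are pairwise orthogonal and
\[
\|\nabla\phi_j\|_2^2\le C_N\,j^{2/N}\|\nabla f_j\|_2^2\qquad\text{for }1\le j\le n.
\]
The exponent $2/N$ is optimal.
\end{corollary}

\begin{proof}
We proceed one function at a time, as in \cite{LL}. Take $g_1=0$. For $j\ge2$, apply Theorem \ref{thm:2} to the functions $f_j\overline{\phi_k}$ with $k<j$, and use \eqref{eq:H1} with $u=f_j$.

For optimality, let all the $f_j$ equal one $L^2$-normalized function in $C_c^\infty$. Then $\sum_j\|\nabla\phi_j\|_2^2$ is at least the sum of the first $n$ Dirichlet eigenvalues of a fixed cube, which has order $n^{1+2/N}$.
\end{proof}

We do not know the best constant in \eqref{eq:main}. Nor do we decide whether Corollary \ref{cor:2} holds for $N=1,2$, where \eqref{eq:H1} is not available.

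Our last result explains why the method of \cite{FS} stops at $2\pi n$. Give $Y=C^\infty([0,1];S^1)$ the $L^1$ metric, and let
\[
Y_L=\Big\{h\in Y:\int_0^1|h'|\le L\Big\}.
\]
The \emph{coindex} of $Y_L$ is the largest $d$ for which there is an odd continuous map $S^d\to Y_L$. Frick and Superdock proved that every odd continuous $\psi:Y\to\R^m$, linear or not, has a zero in $Y_{\pi m}$. They showed that the coindex of $Y_{\pi m}$ lies between $m$ and $2m-1$, and asked for its exact value.

\begin{theorem}\label{thm:3}
For $L\ge0$, the coindex of $Y_L$ is $2\lfloor L/2\pi\rfloor+1$. Moreover, every odd continuous $\psi:Y\to\R^m$ has a zero in $Y_L$ if and only if $L\ge2\pi\lfloor m/2\rfloor$.
\end{theorem}

Thus $2\pi n$ is sharp for $n$ nonlinear complex conditions, and the factor $2$ gained in Theorem \ref{thm:1} depends on linearity.

\subsection{Motivation and sources}
The interest of $H^1$ bounds comes from density functional theory in $\R^3$. Lieb and Schrader \cite{LS} use \eqref{eq:ann} to construct orbitals and point out that it gives no bound on their kinetic energy. The kinetic energy cost of orthogonalizing by phases is also raised in the survey \cite{LLS}.

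Several ideas below have earlier sources. The step function in Section \ref{sec:2} comes from the argument of Pinkus \cite{P}, run with complex coordinates. The plan of smoothing a step function and then correcting the error is from \cite{LL}. Proposition \ref{prop:stab} is a second-order open mapping principle of the kind used by Agrachev and Sarychev \cite{AS}. Propositions \ref{prop:index} and \ref{prop:psi} are relatives of the eigenvalue estimates in \cite{K,GNY,GNS}. The sphere of Blaschke products in Section \ref{sec:4} follows Fisher and Micchelli \cite{FM}.

\section{Proof of Theorem \ref{thm:1}}\label{sec:2}

Write $f=(f_1,\dots,f_n)$, $Tv=\int fv\in\C^n$, and $c\cdot f=\sum_jc_jf_j$ for $c\in\C^n$. The following proposition, proved at the end of this section, says that every solution of \eqref{eq:ann} survives approximation. No nondegeneracy is assumed.

\begin{proposition}\label{prop:stab}
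Let $\Omega\subset\R^N$ be open and $f\in L^1(\Omega;\C^n)$. Let $g_0,g_1,\dots$ be real measurable functions such that $Te^{ig_0}=0$ and $g_\nu\to g_0$ almost everywhere. Then there are a finite-dimensional space $S\subset C_c^\infty(\Omega;\R)$ and a sequence $u_\nu\to0$ in $S$ such that $Te^{i(g_\nu+u_\nu)}=0$ for all large $\nu$.
\end{proposition}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:1}]
Put $m=n+1$. For $z$ in the unit sphere $S^{2n+1}$ of $\C^m$, cut $[0,1]$ into consecutive intervals of lengths $|z_1|^2,\dots,|z_m|^2$. Let $h_z$ equal $z_k/|z_k|$ on the $k$th interval whenever $z_k\neq0$. The map $z\mapsto Th_z\in\R^{2n}$ is continuous and odd, so it has a zero by the Borsuk-Ulam theorem. After multiplication by a constant, we have a solution $e^{ig_0}$ of \eqref{eq:ann} with
\[
g_0=\sum_{k=1}^md_k\mathbf 1_{[t_k,1]},\qquad 0<t_1\le\dots\le t_m=1.
\]
We are free to change $d_1,\dots,d_n$ by multiples of $2\pi$, and to choose $d_m$ at will.

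Let $\tau$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $g_\nu(x)=\sum_kd_k\tau(\nu(x-t_k))$. Then $g_\nu\to g_0$ almost everywhere and $\int|g_\nu'|\le\sum|d_k|$. If $\sum d_k=0$, then $g_\nu\in C_c^\infty(0,1)$ for large $\nu$. Proposition \ref{prop:stab} now gives a smooth solution $g_\nu+u_\nu$ of variation at most $\sum|d_k|+\epsilon$, with compact support if $\sum d_k=0$. It remains to choose the $d_k$.

For (a), take $|d_k|\le\pi$ and $d_m=0$.

For (b), begin with all $d_k\in[0,2\pi)$, where $d_m$ is chosen so that $\sum d_k=2\pi r$ for an integer $r$. Then $0\le r<m$. Subtract $2\pi$ from the $r$ largest of the $d_k$, so that the sum becomes zero. The other $m-r$ add up to at most $(m-r)2\pi r/m$. Hence
\[
\sum_k|d_k|\le\frac{4\pi r(m-r)}m\le\frac{4\pi}m\Big\lfloor\frac m2\Big\rfloor\Big\lceil\frac m2\Big\rceil=\kappa_n.
\]

For (c), start instead from the Hobby-Rice multiplier. Take its jumps to be $\pi$ and $-\pi$ alternately, and add a jump at $1$ if their number is odd. Then $\sum d_k=0$ and $\sum|d_k|\le2\pi\lceil n/2\rceil$.
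\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:1}]
Divide $[0,1]$ into $2n$ consecutive closed intervals $I_1,I_1',\dots,I_n,I_n'$ of equal length. Fix $0<\theta<2\pi$ and set
\[
f_j=\mathbf 1_{I_j}-e^{-i\theta}\mathbf 1_{I_j'}.
\]
Let $g$ be a smooth solution of \eqref{eq:ann}. We claim that there are $a_j\in I_j$ and $b_j\in I_j'$ with
\begin{equation}\label{eq:incr}
\delta_j:=g(b_j)-g(a_j)\notin[\theta-2\pi,\theta].
\end{equation}
Suppose not, and write $g(I_j)=[\alpha-\beta,\alpha+\beta]$. On $I_j'$ the function $g-\theta-\alpha$ then takes values in $[\beta-2\pi,-\beta]$; in particular $\beta\le\pi$. Therefore
\[
\cos(g-\alpha)\ge\cos\beta\ \text{ on }I_j,\qquad\cos(g-\theta-\alpha)\le\cos\beta\ \text{ on }I_j'.
\]
Since $\Re\big(e^{-i\alpha}\int f_je^{ig}\big)=0$, both inequalities are identities. The first one forces $\beta=0$ and $g=\alpha$ on $I_j$. The second, at the common endpoint, then gives $\cos\theta=1$. This contradiction proves \eqref{eq:incr}.

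For $\theta=\pi$ the $f_j$ are real and $\int|g'|\ge\sum|\delta_j|>\pi n$. This settles (a). If $g(0)=g(1)=0$, the increments of $g$ outside the intervals $[a_j,b_j]$ add up to $-\sum\delta_j$. Thus
\begin{equation}\label{eq:pm}
\int_0^1|g'|\ge2\max\Big\{\sum_{\delta_j>0}\delta_j,\ \sum_{\delta_j<0}|\delta_j|\Big\}.
\end{equation}
For $\theta=\pi$ the right side exceeds $2\pi\lceil n/2\rceil$, which settles (c). For (b), take $m=n+1$, $r=\lfloor m/2\rfloor$ and $\theta=2\pi r/m$. Either at least $m-r$ of the $\delta_j$ are positive, or at least $r$ are negative. In both cases the right side of \eqref{eq:pm} exceeds $2(m-r)\theta=2r(2\pi-\theta)=\kappa_n$.
\end{proof}

Before proving Proposition \ref{prop:stab}, we record two expansions that are also used in Section \ref{sec:3}. Let $\Lambda$ be a norm on the real vector space $\C^n$ that is $C^1$ away from $0$, and suppose that $\zeta=Te^{ig}\ne0$. Write the derivative of $\Lambda$ at $\zeta$ as $y\mapsto\Re(c\cdot y)$, and put $F=(c\cdot f)e^{ig}$. For bounded real $h$,
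\begin{equation}\label{eq:first}
\Lambda(Te^{i(g+th)})=\Lambda(\zeta)-t\int(\Im F)h+o(t).
\end{equation}
If $h$ also satisfies the $2n$ real linear conditions $T(e^{ig}h)=0$, then $Te^{i(g+th)}=\zeta-\frac12t^2T(e^{ig}h^2)+O(t^3)$, and so
\begin{equation}\label{eq:second}
\Lambda(Te^{i(g+th)})=\Lambda(\zeta)-\frac{t^2}2\int(\Re F)h^2+o(t^2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
We may assume that the $f_j$ are linearly independent over $\C$. For each unit vector $c\in\C^n$, the function $F_c=(c\cdot f)e^{ig_0}$ is then nonzero and has integral zero. Call a finite-dimensional space $S\subset C_c^\infty(\Omega;\R)$ \emph{good for} $c$ if at least one of the following holds:
\begin{enumerate}
\item[(i)] $\int(\Im F_c)h\ne0$ for some $h\in S$;
\item[(ii)] the form $\int(\Re F_c)h^2$ is positive definite on a subspace $S'\subset S$ of dimension $2n+1$.
\end{enumerate}
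Every $c$ has a good space. This is clear if $\Im F_c\ne0$. Otherwise $\Re F_c>0$ on a set of positive measure, and we get (ii) from small disjoint bumps at $2n+1$ Lebesgue points where $\Re F_c$ is positive. Goodness is an open condition on $c$, and it persists when $S$ is enlarged. By compactness, one space $S$ is good for all $c$.

Fix a Euclidean norm on $S$, and let $u_\nu$ minimize
\[
|Te^{i(g_\nu+u)}|+|u|^4
\]
over $u\in S$. Comparison with $u=0$ shows that $u_\nu\to0$.

Suppose that $\zeta_\nu=Te^{i(g_\nu+u_\nu)}$ is nonzero along a subsequence. We may assume that $c_\nu=\overline{\zeta_\nu}/|\zeta_\nu|$ converges to some $c$. Then $F_\nu=(c_\nu\cdot f)e^{i(g_\nu+u_\nu)}$ converges to $F_c$ in $L^1$. The first and second derivatives of $|u|^4$ at $u_\nu$ tend to zero. Minimality and \eqref{eq:first}, with $\Lambda$ the Euclidean norm, therefore give $\int(\Im F_c)h=0$ for all $h\in S$. So (ii) holds.

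Since $\dim S'>2n$, there are unit vectors $h_\nu\in S'$ with $T(e^{i(g_\nu+u_\nu)}h_\nu)=0$. Minimality and \eqref{eq:second} give $\int(\Re F_\nu)h_\nu^2\le o(1)$. A limit point $h$ of the $h_\nu$ is a unit vector in $S'$ with $\int(\Re F_c)h^2\le0$, contrary to (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:3}

We will minimize a suitable norm of $Te^{ig}$ plus a penalty on $\nabla g$. If the minimizer did not solve \eqref{eq:ann}, the first variation would make $\Im F$ small and the second would make $\Re F$ small. The norm is chosen so that they cannot both be small.

Let $N\ge2$. Denote by $\A$ the algebra of bounded complex functions $v$ on $\R^N$ whose distributional gradient lies in $L^N$, and by $\A_\R$ its real elements. For $R>0$, $v\in\A$ and real $G\in L^1(\R^N)$, define
\begin{align*}
\|v\|_{(R)}&=\max\big\{\|v\|_\infty,\ R^{-1}\|\nabla v\|_N\big\},\\
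\|G\|_{(R)}^*&=\sup\Big\{\int Gv:\ v\in\A_\R,\ \|v\|_{(R)}\le1\Big\}.
\end{align*}
The linear dependence on $n$ in \eqref{eq:main} comes from the next proposition, whose proof we postpone.

\begin{proposition}\label{prop:index}
There is a constant $D$, depending only on $N$, with the following property. Let $m\ge1$, $R^N\ge Dm$ and $\eta>0$. Let $G\in L^1(\R^N)$ be real, with $\int G\ge0$. Suppose that
\begin{equation}\label{eq:index}
\int Gh^2\le\eta R^{-2}\|\nabla h\|_N^2
\end{equation}
for all $h$ in a subspace $H\subset\A_\R$ of codimension at most $m$. Then $\|G\|^*_{(R)}\le D\eta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We may assume that the $f_j$ are linearly independent, so that $T:\A\to\C^n$ is onto. Define $K$ by $K^N=2Dn$. Then
\[
\Lambda_0(y)=\inf\{\|v\|_{(K)}:\ v\in\A,\ Tv=y\}
\]
is a norm on $\C^n$. Choose a real norm $\Lambda$, of class $C^1$ away from $0$, with $\frac12\Lambda_0\le\Lambda\le\Lambda_0$. Fix $\epsilon>0$, depending only on $N$, such that
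\begin{equation}\label{eq:eps}
\big(N+DN(N-1)\big)\epsilon<\tfrac18.
\end{equation}
On the real functions $g\in W^{1,N}_{\rm loc}(\R^N)$ with $E(g):=\int|\nabla g|^N<\infty$, consider
\[
J(g)=\Lambda(Te^{ig})+\epsilon\log\big(1+K^{-N}E(g)\big).
\]

This functional has a minimizer. Indeed, $E$ is bounded along a minimizing sequence, and by adding multiples of $2\pi$ we can keep the means over the unit ball bounded. By the Poincar\'e and Rellich theorems, a subsequence converges almost everywhere, and its gradients converge weakly in $L^N$. The first term of $J$ converges by dominated convergence, and the second is lower semicontinuous.

Let $g$ be a minimizer. Since $J(g)\le J(0)\le\|1\|_{(K)}=1$, we have
\begin{equation}\label{eq:energy}
E(g)\le e^{1/\epsilon}K^N=2De^{1/\epsilon}\,n.
\end{equation}

We claim that $\zeta=Te^{ig}$ is zero. Suppose not. Let $c$ and $F=(c\cdot f)e^{ig}$ be as in \eqref{eq:first}, and define $R$ by $R^N=K^N+E(g)$. By the homogeneity of $\Lambda$,
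\[
\int\Re F=\Re(c\cdot\zeta)=\Lambda(\zeta)>0.
\]
Choose $v\in\A$ with $Tv=\zeta$ and $\|v\|_{(K)}\le4\Lambda(\zeta)$, and set $w=ve^{-ig}$. Both $K$ and $\|\nabla g\|_N$ are at most $R$, so $\|w\|_{(R)}\le8\Lambda(\zeta)$. On the other hand, $\Re\int Fw=\Re(c\cdot\zeta)=\Lambda(\zeta)$. Splitting $F$ and $w$ into real and imaginary parts, we find
\begin{equation}\label{eq:large}
\|\Re F\|^*_{(R)}+\|\Im F\|^*_{(R)}\ge\tfrac18.
\end{equation}

Now let $h\in\A_\R$ and $e(t)=E(g+th)$. Since $N\ge2$, the function $e$ is $C^2$, and H\"older's inequality gives
\[
|e'(0)|\le NR^{N-1}\|\nabla h\|_N,\qquad e''(0)\le N(N-1)R^{N-2}\|\nabla h\|_N^2.
\]
By minimality and the concavity of the logarithm,
\begin{equation}\label{eq:min}
\Lambda(Te^{i(g+th)})-\Lambda(\zeta)+\epsilon R^{-N}\big(e(t)-e(0)\big)\ge0\qquad\text{for all }t\in\R.
\end{equation}
Together with \eqref{eq:first}, this yields $|\int(\Im F)h|\le N\epsilon R^{-1}\|\nabla h\|_N$. Hence $\|\Im F\|^*_{(R)}\le N\epsilon$.

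If $T(e^{ig}h)=0$, we add the inequalities \eqref{eq:min} for $t$ and $-t$, use \eqref{eq:second}, and let $t\to0$. The result is
\[
\int(\Re F)h^2\le N(N-1)\epsilon R^{-2}\|\nabla h\|_N^2.
\]
These $h$ form a subspace of codimension at most $2n$, and $R^N\ge2Dn$. So Proposition \ref{prop:index} gives $\|\Re F\|^*_{(R)}\le DN(N-1)\epsilon$. By \eqref{eq:eps}, the two upper bounds contradict \eqref{eq:large}. Thus $Te^{ig}=0$.

It remains to make $g$ smooth. There are real $g_\nu\in C_c^\infty(\R^N)$ with $g_\nu\to g$ almost everywhere and $\nabla g_\nu\to\nabla g$ in $L^N$. To obtain them, truncate $g$ at a large height, multiply by $\chi(k^{-1}\log|x|)$ with $k$ large, and mollify. Here $\chi$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$; the $N$th power of the gradient of this cutoff has integral $O(k^{1-N})$. Proposition \ref{prop:stab} gives solutions $g_\nu+u_\nu\in C_c^\infty(\R^N)$ of \eqref{eq:ann} with $E(g_\nu+u_\nu)\to E(g)$. Now \eqref{eq:main} follows from \eqref{eq:energy}.
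\end{proof}

To prove Proposition \ref{prop:index} we need a partition of unity adapted to a given density. For vector-valued $\Psi$, we write $|\nabla\Psi|$ for the Hilbert-Schmidt norm of its derivative.

\begin{proposition}\label{prop:psi}
Let $\rho$ be a probability density on $\R^N$, and let $M\ge1$. There is a smooth map $\Psi$ from $\R^N$ to the unit sphere of some Euclidean space such that
\[
\int|\nabla\Psi|^N\le CM,\qquad\iint\big(\Psi(x)\cdot\Psi(y)\big)^2\rho(x)\rho(y)\,dx\,dy\le\frac CM.
\]
\end{proposition}

\begin{proof}
Write $\rho(U)=\int_U\rho$, and let $U_0=\R^N$. As long as $\rho(U_{l-1})>1/M$, choose a ball $B_l$ with $\rho(B_l\cap U_{l-1})\ge1/M$ whose radius $r_l$ is the smallest possible integer power of $2$. Then put $U_l=U_{l-1}\setminus B_l$. A smallest radius exists because small balls have uniformly small mass. The process stops after $k\le M$ steps, with $\rho(U_k)\le1/M$.

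A ball $B$ of radius $3r_l$ is covered by at most $C$ balls of radius $r_l/2$. The minimality of $r_l$ therefore gives
\begin{equation}\label{eq:doubling}
\rho(B\cap U_{l-1})\le C/M.
\end{equation}
It follows that a point $x$ lies in at most $C$ of the doubled balls $2B_l$ for which $r_l$ has a given value $r$. Indeed, let $l_0$ be the first such index. The corresponding sets $B_l\cap U_{l-1}$ are disjoint subsets of $B(x,3r)\cap U_{l_0-1}$, and each has mass at least $1/M$.

Choose real $\alpha_l\in C_c^\infty(2B_l)$ with $\alpha_l=\pi/2$ on $B_l$ and $|\nabla\alpha_l|\le C/r_l$. Use these functions as spherical coordinates for $\Psi=(\psi_1,\dots,\psi_{k+1})$:
\[
\psi_l=\sin\alpha_l\prod_{i<l}\cos\alpha_i\quad(l\le k),\qquad\psi_{k+1}=\prod_{i\le k}\cos\alpha_i.
\]
Then $|\Psi|=1$. The overlap bound and a geometric series give
\[
|\nabla\Psi|^2\le\sum_l|\nabla\alpha_l|^2\le C\sum_lr_l^{-2}\mathbf 1_{2B_l}\le C\max_lr_l^{-2}\mathbf 1_{2B_l}.
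\]
Hence $|\nabla\Psi|^N\le C\sum_lr_l^{-N}\mathbf 1_{2B_l}$, whose integral is at most $CM$.

The set $S_l=\{\psi_l\ne0\}$ lies in $2B_l\cap U_{l-1}$ for $l\le k$, and in $U_k$ for $l=k+1$. So $\rho(S_l)\le C/M$ by \eqref{eq:doubling}. By the Schwarz inequality,
\[
\big(\Psi(x)\cdot\Psi(y)\big)^2\le\sum_l\psi_l(x)^2\mathbf 1_{S_l}(y),
\]
and integration gives the second estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:index}]
Put $A=\|G\|^*_{(R)}$, and assume $A>0$. Choose $v\in\A_\R$ with $\|v\|_{(R)}\le1$ and $\int Gv\ge A/2$, and let $b=2+v$. Since $\int G\ge0$,
\begin{equation}\label{eq:b}
1\le b\le3,\qquad\|\nabla b\|_N\le R,\qquad\int Gb\ge A/2.
\end{equation}
Our aim is to replace $b$ by an average of squares of elements of $H$.

First we decompose $G$. Let $N'=N/(N-1)$, and give $L^1\times L^{N'}(\R^N;\R^N)$ the norm $\|\mu\|_1+R\|V\|_{N'}$. The annihilator of the subspace
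\[
\{(\dv\Phi,\Phi):\Phi\in C_c^\infty(\R^N;\R^N)\}
\]
consists of the pairs $(u,\nabla u)$ with $u\in\A_\R$, and the dual norm of such a pair is $\|u\|_{(R)}$. By the Hahn-Banach theorem, the distance from $(G,0)$ to this subspace is $A$. So there is a $\Phi$ with
\[
\|G-\dv\Phi\|_1+R\|\Phi\|_{N'}\le2A.
\]
The function $\sigma=(G-\dv\Phi)b-\Phi\cdot\nabla b$ has $\|\sigma\|_1\le6A$. Choose a probability density $\rho$ with $|\sigma|\le6A\rho$. For $d\in\A_\R$, integration by parts gives
\begin{equation}\label{eq:split}
\begin{split}
\Big|\int Gbd\Big|&=\Big|\int\sigma d-\int b\,\Phi\cdot\nabla d\Big|\\
&\le6A\Big(\int|d|\rho+R^{-1}\|\nabla d\|_N\Big).
\end{split}
\end{equation}

Let $\lambda\ge1$ be a constant to be chosen, and suppose that $R^N\ge\lambda^2m$. Take $\Psi$ from Proposition \ref{prop:psi}, for this $\rho$ and for $M=\lambda m$. Then $\|\nabla\Psi\|_N\le C\lambda^{-1/N}R$. The vectors $s$ with $\sqrt b\,(s\cdot\Psi)\in H$ form a subspace of codimension at most $m$. Let $P$ be the orthogonal projection onto this subspace, and put $Q=I-P$ and $d=|Q\Psi|^2$.

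The double integral in Proposition \ref{prop:psi} is the squared Hilbert-Schmidt norm of the matrix $\Gamma=\int\Psi\Psi^{\mathsf T}\rho$. Since $Q$ has rank at most $m$,
\[
\int d\,\rho=\operatorname{tr}(Q\Gamma)\le\sqrt m\,\|\Gamma\|_{\rm HS}\le C\lambda^{-1/2}.
\]
Also $|\nabla d|\le2|\nabla\Psi|$. Fix $\lambda$, depending only on $N$, so large that the right side of \eqref{eq:split} is at most $A/4$ for this $d$. As $|P\Psi|^2=1-d$, we obtain from \eqref{eq:b} that
\begin{equation}\label{eq:quarter}
\int Gb\,|P\Psi|^2\ge A/4.
\end{equation}

Finally, put $\Xi=\sqrt b\,P\Psi$, so that $\|\nabla\Xi\|_N\le CR$. Let $s$ be a standard Gaussian vector, and let $h=s\cdot\Xi=\sqrt b\,(Ps\cdot\Psi)$. Then $h\in H$, and at almost every point
\[
\E\,h^2=b|P\Psi|^2,\qquad\E\,|\nabla h|^N\le C|\nabla\Xi|^N.
\]
Since $N\ge2$, Jensen's inequality gives $\E\|\nabla h\|_N^2\le CR^2$. Taking expectations in \eqref{eq:index} and using \eqref{eq:quarter}, we get $A/4\le C\eta$. This proves the proposition with $D=\max\{\lambda^2,4C\}$.
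\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:4}

Let $k=\lfloor L/2\pi\rfloor$. We construct an odd continuous map $S^{2k+1}\to Y_L$, and an odd continuous map $Y\to\C^{k+1}$ with no zero in $Y_L$. By the Borsuk-Ulam theorem, the coindex is then $2k+1$. The same two maps show that every odd continuous $\psi:Y\to\R^m$ has a zero in $Y_L$ exactly when $m\le2k+1$, that is, when $k\ge\lfloor m/2\rfloor$.

For the first map we use the Carath\'eodory-Fej\'er theorem \cite{CF}. It states that for $0\ne c\in\C^{k+1}$, among the bounded holomorphic functions on the unit disc whose Taylor series begins with $c_0+\dots+c_kz^k$, exactly one has least supremum norm $\lambda(c)$. This function equals $\lambda(c)B_c$, where $B_c$ is a Blaschke product of degree at most $k$.

By uniqueness, $B_{-c}=-B_c$. The function $\lambda$ is a norm, and so is continuous. If $c_\nu\to c\ne0$, uniqueness also shows that every weak-$*$ limit point of $B_{c_\nu}$ in $H^\infty$ is $B_c$. All these functions are unimodular on the circle, so they converge there in $L^2$. The function $x\mapsto B_c(e^{2\pi ix})$ is smooth and has variation $2\pi\deg B_c\le L$. Restricting $c$ to the unit sphere gives the first map.

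For the second map, put $\ell=L/(k+1)$, so that $\ell<2\pi$. Each $Y_t$ is closed in $Y$, by lower semicontinuity of the variation. Let
\[
Z_0=Y_\ell,\qquad Z_j=Y_{(j+1)\ell}\setminus Y_{j\ell}\quad(1\le j\le k).
\]
For $h=e^{ig}$ with $g$ smooth and real, define $\gamma(h)=\exp\big(i\int_0^1g\big)$. This does not depend on the choice of $g$, and $\gamma$ is odd.

We claim that $\gamma$ is continuous on each $Z_j$. Let $e^{ig_\nu}\to e^{ig}$ in $Z_j$, with $g_\nu(0)\in[0,2\pi]$. By Helly's theorem, every subsequence has a further subsequence along which $g_\nu$ converges pointwise and boundedly to some $\tilde g$ of variation at most $(j+1)\ell$. Almost everywhere, $(\tilde g-g)/2\pi$ is integer-valued, and it has bounded variation, so it agrees almost everywhere with an integer-valued step function. If this step function had a jump, the variation of $\tilde g$ would be at least
\[
\int_0^1|g'|+2\pi\ge j\ell+2\pi>(j+1)\ell.
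\]
So it is constant, and $\gamma(e^{ig_\nu})\to\gamma(e^{ig})$ as claimed.

On $Y_{(j+1)\ell}$ define $\psi_j(h)=\operatorname{dist}(h,Y_{j\ell})\,\gamma(h)$ for $1\le j\le k$, and on $Y_\ell$ define $\psi_0=\gamma$. Each $\psi_j$ is odd and continuous on its closed domain, and it has no zero in $Z_j$. Extend $\psi_j$ to $Y$ by Tietze's theorem and take the odd part of the extension. The sets $Z_j$ cover $Y_L$, so $(\psi_0,\dots,\psi_k)$ has no zero in $Y_L$.\hfill\qedsymbol

\end{document}
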